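\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Hy}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Minkowski inequality in hyperbolic space]{Sharp Minkowski inequality for large convex surfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santal\'o's problem asks which convex surface of given area in hyperbolic $3$-space has the least total mean curvature. We solve it for all sufficiently large areas: the unique minimizer is the doubly covered totally geodesic disc. We also prove that the total mean curvature of a convex surface of any size, in a Cartan-Hadamard $3$-manifold with curvature at most $-1$, exceeds $\pi/2$ times its area. This constant is optimal. It improves the constant $1$ of Gallego and Solanes and the constant $\sqrt2$ of Ghomi and Spruck.
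\end{abstract}
\maketitle

\section{Introduction}\label{sec intro}
The classical Minkowski inequality \cite{Minkowski} states that a convex surface $\Sigma\subset\mathbb R^3$ satisfies
$$M^2\ge16\pi S,$$
where $S$ is the area of $\Sigma$, $M=\int_\Sigma H$, and $H$ is the sum of the principal curvatures. Only round spheres attain equality. Convexity has recently been removed from this statement, with $|H|$ in place of $H$, by Li and Li \cite{LiLi} and by Fogagnolo and Mazzieri \cite{FM}.

In the hyperbolic space $\Hy^3$, even the convex case is not understood. In 1963, Santal\'o \cite{Santalo63} conjectured that geodesic spheres again minimize $M$ among convex surfaces of given area, that is,
\begin{equation}\label{ineq santalo}
M^2\ge16\pi S+4S^2.
\end{equation}
This holds for horospherically convex surfaces \cite{GWW}. A weighted substitute for it is due to Brendle, Hung and Wang \cite{BHW}, and an $L^2$ substitute to Case and Mengesha \cite{CM}. However, Naveira and Solanes observed that \eqref{ineq santalo} is false in general (see \cite{Natario}). A doubly covered totally geodesic disc of radius $R$ has $S=4\pi(\cosh R-1)$ and $M=2\pi^2\sinh R$, so that $M=\Psi(S)$, where
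\begin{equation*}
\Psi(S):=\frac\pi2\sqrt{S^2+8\pi S}.
\end{equation*}
This violates \eqref{ineq santalo} as soon as $S>(2\pi^3-16\pi)/(4-\pi^2/4)\approx7.66$.

In the other direction, Gallego and Solanes \cite{GS05} proved that $M>S$. Using the harmonic mean curvature flow, Ghomi and Spruck \cite{GhomiSpruck} obtained
\begin{equation}\label{ineq ghomi spruck}
M^2\ge16\pi S+2S^2,
\end{equation}
which is valid in every Cartan-Hadamard $3$-manifold with curvature at most $-1$. Hong \cite{Hong} recently improved \eqref{ineq ghomi spruck} by a term involving the enclosed volume, and pointed out that the sharp relation between $M$ and $S$ remains unknown. These results do not determine even the leading order of the least total mean curvature as $S\to\infty$. They place the limiting ratio $M/S$ between $\sqrt2$ and $\pi/2$.

We determine the least total mean curvature exactly when the area is large. For a compact convex set $K\subset\Hy^3$, let $S$ and $M$ be the limits of the area and the total mean curvature of its outer parallel surfaces as the distance tends to zero. Let $V$ be its volume and $d$ its diameter. All four quantities are continuous in the Hausdorff metric (see \cite{Kohlmann} and the proof of Lemma \ref{lem continuity}), and smooth strictly convex bodies are dense. If $K$ lies in a totally geodesic plane, then $S$ is twice its area and $M$ is $\pi$ times its perimeter.

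\begin{theorem}\label{thm main}
There are constants $S_0,c_0>0$ such that every compact convex set $K\subset\Hy^3$ with $S\ge S_0$ satisfies
\begin{equation}\label{ineq main}
M\ge\frac\pi2\sqrt{S^2+8\pi S}+c_0e^{-d}V.
\end{equation}
\end{theorem}

The volume term allows us to identify the minimizers.

\begin{theorem}\label{thm equality}
Let $K\subset\Hy^3$ be a compact convex set with $S\ge S_0$. Then $M=\Psi(S)$ if and only if $K$ is a round disc in a totally geodesic plane.
\end{theorem}

Thus, for large areas, \eqref{ineq santalo} is to be replaced by $M^2\ge2\pi^3S+\frac{\pi^2}4S^2$. Some restriction on the area is necessary, because the sphere does better than the disc when $S<7.66$. Our $S_0$ comes from a compactness argument and is not explicit, and we do not solve the problem for $S<S_0$. The leading term, on the other hand, needs no restriction on the area and persists in variable curvature.

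\begin{theorem}\label{thm linear}
Let $\Sigma$ be the smooth boundary of a compact convex body in an $(n+1)$-dimensional Cartan-Hadamard manifold with sectional curvature at most $-1$. Then
$$\int_\Sigma H>\frac\pi2|\Sigma|\quad\text{if }n=2,\qquad\qquad\int_\Sigma H>n|\Sigma|\quad\text{if }n\ge4.$$
Both constants are optimal in $\Hy^{n+1}$.
\end{theorem}

Our argument has a parallel in the proof of the Fenchel-Willmore inequality by Ji and Kwong \cite{JiKwong}. They split the trace of a shape operator into blocks that are treated separately, and they retain the sharp constant by evaluating the integral over each normal fiber instead of estimating it. In our problem the relevant fiber is the half circle of unit normals at the rim of a flat convex set. Testing the first variation of area with a unit vector field $X$ measures this half circle by its chord, which has length $2$, and leads to $M>S$. The true contribution to $M$ is the length $\pi$ of the arc. To recover it, we integrate along the arc of unit vectors joining $X$ to the normal $\nu$, that is, we take the divergence of
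$$Y=\frac{\delta}{\sin\delta}\,X^\top,\qquad\delta=\angle(X,\nu).$$
This accounts exactly for the block of the second fundamental form in the direction of $X^\top$. The complementary block has a favorable sign, and Theorem \ref{thm linear} follows.

The form of $Y$ is reminiscent of Chern's transgression \cite{Chern}, and a similar angle weight appears for surfaces of revolution in \cite{DHMT}. In $\mathbb R^3$, the contribution $\pi$ of a rim also underlies the sharp diameter estimates of Topping \cite{Topping}, which are proved by integral geometry.

For Theorem \ref{thm main}, we first show that a large competitor of the disc lies in a slab of small width $\varepsilon$ in the Klein model. We then take $X$ to be normal to a foliation by congruent hemispheres. This is a three-dimensional version of the classical calibration of a circular arc by its translates, and it gives $M\ge\Psi(S)+\E-C\varepsilon$ with an explicit $\E\ge0$. Finally, an anisotropic variant of $Y$ shows that $\E/\varepsilon\to\infty$.

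Section \ref{sec linear} contains the basic identity and the proof of Theorem \ref{thm linear}. Theorem \ref{thm main} is proved in Section \ref{sec main}, and Theorem \ref{thm equality} in Section \ref{sec equality}.

\section{Proof of the linear inequality}\label{sec linear}
Let $K$ be a compact convex body with smooth boundary $\Sigma$ and outward unit normal $\nu$. We write $D$ for the ambient connection, $\II(v,w)=\langle D_v\nu,w\rangle\ge0$, and $X^\top$ for the tangential part of a vector $X$. For $z>-1$, define
$$G(z)=\int_0^\infty\frac{dt}{\cosh t+z},\qquad\text{so that}\quad G(\cos\delta)=\frac{\delta}{\sin\delta}.$$

\begin{lemma}\label{lem G}
The function $G$ is smooth and decreasing. For $-1<z\le1$, with $\kappa=2-\frac\pi2$,
$$(1-z^2)G'=zG-1\qquad\text{and}\qquad G(z)+z-\frac\pi2\ge\kappa z^2.$$
\end{lemma}
\begin{proof}
The differential equation follows by differentiating $\delta/\sin\delta$. Since $\int_0^\infty\sech t\,dt=\frac\pi2$ and $\int_0^\infty\sech^2t\,dt=1$, we have
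$$G(z)+z-\frac\pi2=z^2\int_0^\infty\frac{dt}{\cosh^2t\,(\cosh t+z)}.$$
The last integral is decreasing in $z$, and its value at $z=1$ is $\kappa$.
\end{proof}

\begin{lemma}\label{lem identity}
Let $X$ be a smooth unit vector field with $z:=\langle X,\nu\rangle>-1$ on an open subset of $\Sigma$. Put
$$Y=G(z)X^\top,\qquad Q=(1-zG)H+G'\,\II(X^\top,X^\top).$$
Then $Q\ge0$ and
\begin{equation}\label{eq identity}
H=G\dv_\Sigma X+G'\langle D_{X^\top}X,\nu\rangle+Q-\dv_\Sigma Y.
\end{equation}
If $n=2$ and $D_wX=\lambda(w-\langle w,X\rangle X)+\langle w,X\rangle a$ for a function $\lambda$ and a vector field $a\perp X$, then
\begin{equation}\label{eq identity umbilic}
H=\lambda(G+z)-\langle a,\nu\rangle+Q-\dv_\Sigma Y.
\end{equation}
\end{lemma}
\begin{proof}
We have $\dv_\Sigma X^\top=\dv_\Sigma X-zH$ and $X^\top(z)=\langle D_{X^\top}X,\nu\rangle+\II(X^\top,X^\top)$, which gives \eqref{eq identity}. If $z=1$, then $Q=0$. Otherwise, with $e=X^\top/|X^\top|$, Lemma \ref{lem G} gives
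$$Q=(1-zG)\big(H-\II(e,e)\big)\ge0.$$
Under the last assumption,
$$\dv_\Sigma X=\lambda(1+z^2)-z\langle a,\nu\rangle,\qquad\langle D_{X^\top}X,\nu\rangle=(1-z^2)(\langle a,\nu\rangle-\lambda z).$$
Substituting these and $(1-z^2)G'=zG-1$ into \eqref{eq identity} yields \eqref{eq identity umbilic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm linear}]
Let $\rho$ be the distance from an interior point $o$ of $K$, and take $X=D\rho$. By convexity $z=\cos\delta\ge0$. The Hessian $T=D^2\rho$ annihilates $X$, and $T\ge\coth\rho$ on $X^\perp$ by the Hessian comparison theorem.

Write $\nu=zX+\xi\sin\delta$ with $\xi\perp X$ a unit vector. Complete the unit tangent vector $e=X\sin\delta-z\xi$ to an orthonormal basis of $T\Sigma$ by $\tau_1,\dots,\tau_{n-1}$. Then
$$\dv_\Sigma X=z^2T(\xi,\xi)+\sum_iT(\tau_i,\tau_i),\qquad\langle D_{X^\top}X,\nu\rangle=-z(1-z^2)T(\xi,\xi).$$
Hence the first two terms on the right of \eqref{eq identity} add up to $zT(\xi,\xi)+G\sum_iT(\tau_i,\tau_i)$, and
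$$\int_\Sigma H\ge\int_\Sigma\coth\rho\left(\cos\delta+(n-1)\frac{\delta}{\sin\delta}\right).$$
For $n=2$, the bracket is at least $\pi/2$ by Lemma \ref{lem G}. For $n\ge4$, it is at least $n$, because $\cos\delta\ge1-\delta^2/2$ and $\delta/\sin\delta\ge1+\delta^2/6$. As $\coth\rho>1$, both inequalities follow. Smooth approximations of large discs in $\Hy^3$, and large balls in $\Hy^{n+1}$, show that the constants are optimal.
\end{proof}

In $\Hy^3$, we can apply \eqref{eq identity umbilic} to $X=D\rho$ with $\lambda=\coth\rho$ and $a=0$. Thus, for every interior point $o$, the measure
$$\m_o:=\Big(\coth\rho\,(G+z)-\frac\pi2+Q\Big)dA=\Big(H-\frac\pi2+\dv_\Sigma Y\Big)dA$$
satisfies
\begin{equation}\label{eq mo}
\m_o\ge\Big(\frac\pi2(\coth\rho-1)+\kappa z^2\Big)dA,\qquad\m_o(\Sigma)=M-\frac\pi2S.
\end{equation}
In particular, suppose that $K$ contains the ball $B(o,s)$. Then $z\sinh\rho\ge\sinh s$, since $z\sinh\rho$ is the hyperbolic sine of the distance from $o$ to the tangent plane. The solid angle element at $o$ is $z\sinh^{-2}\rho\,dA$, and so
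\begin{equation}\label{ineq inradius}
M-\frac\pi2S\ge\kappa\int_\Sigma z^2\ge4\pi\kappa\sinh^2s.
\end{equation}

\section{Proof of the inequality for large area}\label{sec main}
From now on the ambient space is $\Hy^3$, and a plane is a complete totally geodesic plane. Closed convex sets converge locally if they converge in the Hausdorff sense on compact sets. We begin with two lemmas on such limits.

\begin{lemma}\label{lem continuity}
Let smooth convex bodies $K_j$ converge locally to a closed convex subset $\Omega$ of a plane with unit normal $\nu_0$. Then, for continuous compactly supported functions $f$ on the unit tangent bundle and $\chi$ on $\Hy^3$,
$$\int_{\Sigma_j}f(x,\nu)\to\int_\Omega\big(f(x,\nu_0)+f(x,-\nu_0)\big),\qquad\int_{\Sigma_j}\chi H\to\pi\int_{\partial\Omega}\chi.$$
Here $\partial\Omega$ is the boundary within the plane, counted twice if $\Omega$ is one-dimensional.
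\end{lemma}
\begin{proof}
To a point outside a closed convex set, associate its nearest point in the set and the unit normal there that points towards it. Integrate $f$, evaluated at this pair, over the points at distance between $0$ and $\tau$ from the set. By dominated convergence, the integral for $K_j$ converges to the integral for $\Omega$.

We compute both with the normal exponential map. For $K_j$, its Jacobian at distance $s$ is
$$\cosh^2s+H\sinh s\cosh s+\det\II\,\sinh^2s.$$
For $\Omega$, the two faces contribute $\cosh^2s\,dA$. The half circles of normals over $\partial\Omega$ contribute
$$(\sinh s\cosh s\,dl+\sinh^2s\cos\varphi\,d\sigma)\,d\varphi,\qquad|\varphi|<\pi/2,$$
where $dl$ and $d\sigma$ are the length and curvature measures of $\partial\Omega$. The functions $\cosh^2s$, $\sinh s\cosh s$ and $\sinh^2s$ are linearly independent and $\tau$ is arbitrary, so the three coefficients converge separately.
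\end{proof}

\begin{lemma}\label{lem flat}
Let $K_j$ be smooth convex bodies with $M-\frac\pi2S$ bounded. Let $L$ be a geodesic and $x\in L$. Suppose that $K_j\cap L$ exhausts $L$, and that $o_j\in L$ are interior points of $K_j$ with $\dist(o_j,x)\to\infty$ and $\m_{o_j}(B(x,s))\to0$ for every $s$. Then a subsequence of $K_j$ converges locally to a plane containing $L$.
\end{lemma}
\begin{proof}
After passing to a subsequence, $K_j$ converges locally to a closed convex set $\Omega\supset L$. Moreover, the fields $D\dist(o_j,\cdot)$ converge smoothly on compact sets to $X=Db$, where $b$ is the Busemann function of an endpoint of $L$.

The areas of $\Sigma_j$ are locally bounded, so \eqref{eq mo} implies $z\to0$ in $L^1$ on compact sets. By the divergence theorem, $\int_\Omega\dv(\chi X)=0$ for every test function $\chi$. If $\Omega$ had interior points, it would therefore be invariant under the flow of $X$. The flow lines through an open set sweep out arbitrarily large balls, and this contradicts \eqref{ineq inradius}. Hence $\Omega$ lies in a plane. This plane contains $L$, so $X$ is tangent to it and has divergence $1$ within it.

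For a test function $\chi$, Lemma \ref{lem continuity} now gives
\begin{align*}
0=\lim\int\chi\,d\m_{o_j}&=\lim\int_{\Sigma_j}\Big(\chi H-\frac\pi2\chi-\langle Y,D\chi\rangle\Big)\\
&=\pi\int_{\partial\Omega}\chi-\pi\int_\Omega(\chi+X\chi)=\pi\int_{\partial\Omega}\chi\,\big(1-\langle X,\nu_{\partial\Omega}\rangle\big).
\end{align*}
This excludes $\Omega=L$, and shows that $X$ is the outer normal almost everywhere on $\partial\Omega$. If $\partial\Omega$ were not empty, it would be a horocycle and $\Omega$ a horodisc, which contains no complete geodesic. Thus $\Omega$ is a plane.
\end{proof}

To prove Theorem \ref{thm main}, we argue by contradiction. For the rest of this section, $K=K_j$ is a sequence of smooth strictly convex bodies with
\begin{equation}\label{ineq contrary}
S\to\infty,\qquad M<\Psi(S)+\frac1je^{-d}V.
\end{equation}
We usually omit the index, pass to subsequences freely, and assume that $j$ is large. Constants $c,C>0$ do not depend on $j$.

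We use the Klein model, with the endpoints of a diameter of $K$ at $(\pm r,0,0)$, where $r=\tanh\frac d2$. Let $\rho$ be the distance from the origin, which is an interior point of $K$. Every point of $K$ is within distance $d$ of both endpoints. Therefore, on $K$,
\begin{equation}\label{ineq lens}
|x_1|\le r,\qquad\cosh\rho=\frac1{\sqrt{1-|x|^2}}\le\frac{1+r^2}{1+r|x_1|}\cosh\frac d2\le2\cosh\frac d2.
\end{equation}
It follows that $d\to\infty$ and $V\le Ce^d$. Since $\Psi(S)<\frac\pi2S+2\pi^2$, we also have
\begin{equation}\label{ineq upper}
M-\frac\pi2S\le2\pi^2+o(1).
\end{equation}

\begin{lemma}\label{lem diameter}
Let $p_j$ be points on the diameter whose distances from both endpoints tend to infinity. If we translate $p_j$ to the origin along the $x_1$-axis, then a subsequence of $K_j$ converges locally to a plane containing that axis.
\end{lemma}
\begin{proof}
Let $o_j$ be the point of the diameter at distance $1$ from one endpoint. The middle half of the diameter contains the centers of at least $c\sqrt d$ disjoint balls of radius $\sqrt d$. By \eqref{eq mo} and \eqref{ineq upper}, one of these balls has $\m_{o_j}$-measure at most $C/\sqrt d$. Call its center $o_j'$. By Lemma \ref{lem flat}, $K_j$ converges to a plane around $o_j'$. Hence \eqref{eq mo} and Lemma \ref{lem continuity} give, for every $s$,
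$$\liminf\m_{o_j'}\big(B(o_j',s)\big)\ge\frac\pi2\cdot2\int_0^s(\coth t-1)\,2\pi\sinh t\,dt=2\pi^2(1-e^{-s}).$$
In view of \eqref{ineq upper}, no mass of $\m_{o_j'}$ escapes to infinity as seen from $o_j'$. If $\dist(p_j,o_j')\to\infty$, Lemma \ref{lem flat} therefore applies at $p_j$ with the centers $o_j'$. If this distance stays bounded, the assertion is already proved.
\end{proof}

Rotate $K$ about the $x_1$-axis so that
$$\varepsilon:=\max_K|x_3|>0$$
is as small as possible. Let $\Omega$ be the projection of $K$ to the $(x_1,x_2)$-plane, and let $h$ be the Euclidean length of the chord of $K$ on the $x_3$-axis.

\begin{lemma}\label{lem slab}
The following statements hold.
\begin{enumerate}
\item[(a)] $\varepsilon\to0$, the sets $\Omega$ exhaust the open unit disc, and $h\ge\varepsilon/3$.
\item[(b)] The volume of $K\cap\{\rho\le s\}$ is at most $2\pi\varepsilon\cosh^2s$. In particular, $V\le C\varepsilon e^d$.
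\item[(c)] If $|t|<d/2$ and $\varepsilon\cosh t\le1/100$, then $K$ contains two points with
$$x_1=\tanh t,\qquad x_2=\pm\,c\min\{1,\tfrac d2-|t|\}\sech t.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider any rotation for which $\Omega$ contains the disc of radius $1/2$. Write $K=\{f^-\le x_3\le f^+\}$ over $\Omega$, and let $l\ge f^+$ be affine with $l(0)=f^+(0)$. The function $\phi=f^--l$ is convex and nonpositive, and $\phi(0)=-h$. From $\phi(0)\le\frac13\phi(x)+\frac23\phi(-x/2)$ we get $\phi\ge-3h$. So $l-3h\le x_3\le l$ on $K$. On the diameter this gives $0\le l(x_1,0)\le3h$ for $|x_1|\le r$. Consequently $|x_3-(\partial_2l)x_2|\le3h$ on $K$, and $\varepsilon\le3h$ by minimality.

By Lemma \ref{lem diameter} at the origin, there is such a rotation with $h\to0$. Hence $\varepsilon\to0$. For the minimizing rotation, the limit plane must then be $\{x_3=0\}$. Thus $\Omega$ exhausts the disc, and the argument above applies to this rotation as well.

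(b) The volume element is $(1-|x|^2)^{-2}dx$. Its integral over a slice $\{x_3=\text{const},\ \rho\le s\}$ is at most $\pi\cosh^2s$. The second claim follows from \eqref{ineq lens}.

(c) On the plane $\{x_1=\tanh t\}$, the functions $(x_2,x_3)\cosh t$ are Klein coordinates. By Lemma \ref{lem diameter}, there is a constant $t_0$ with the following property. Whenever $|t|\le\frac d2-t_0$, the slice of $K$ by this plane contains two points within $1/100$ of $\pm e/2$ in these coordinates, for some unit vector $e$. If $\varepsilon\cosh t\le1/100$, then $e$ is almost parallel to the $x_2$-axis. So the slice contains points with $x_2=\pm\frac14\sech t$.

For $|t|>\frac d2-t_0$, join the points found at distance $\frac d2-t_0$ from the origin to the nearer endpoint of the diameter. These segments contain points with $x_1=\tanh t$ and
$$x_2=\pm\frac{\sinh(\frac d2-|t|)}{4\sinh t_0}\sech t.\qedhere$$
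\end{proof}

We next construct the vector field to which Lemma \ref{lem identity} will be applied. Let $(y,u,\vartheta)$ be Fermi coordinates about the $x_2$-axis, so that the metric is $dy^2+\cosh^2y\,du^2+\sinh^2y\,d\vartheta^2$ and
$$x_2=\tanh u,\qquad(x_1,x_3)=\tanh y\sech u\,(\cos\vartheta,\sin\vartheta),\qquad\cosh\rho=\cosh y\cosh u.$$
Put
$$R=\frac d2+3\varepsilon,\qquad\lambda=\coth R.$$
Since $\sinh y=|(x_1,x_3)|\cosh\rho$, \eqref{ineq lens} gives $\sinh y\le\sinh\frac d2+2\varepsilon\cosh\frac d2<\sinh R$ on $K$. On the tube $\{y<R\}$, define $\beta\in[0,\pi/2)$ by
\begin{equation}\label{eq beta}
\sin\beta=\lambda\tanh y,\qquad\text{so that}\quad\cos\beta=\sech y\,\sqrt{1-\frac{\sinh^2y}{\sinh^2R}},
\end{equation}
and let
$$U=\sech y\;\partial_u,\qquad X_\pm=\sin\beta\,\partial_y\pm\cos\beta\,U.$$
These smooth unit fields are normal to the translates, along the $x_2$-axis, of a hemisphere of radius $R$. For $X=X_+$, set
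$$N=\cos\beta\,\partial_y-\sin\beta\,U,\qquad\omega=\frac{\partial_\vartheta}{\sinh y},\qquad k=\cos\beta\coth y,\qquad\alpha=\frac{(\lambda^2-1)\tanh y}{\cos\beta}.$$
A direct computation shows that, for $w=w_NN+w_\omega\omega+w_XX$ and $y>0$,
\begin{equation}\label{eq frame}
\begin{gathered}
D_wX=\lambda w_NN+\lambda w_\omega\omega+\alpha w_XN,\\
D_wN=-\lambda w_NX+kw_\omega\omega-\alpha w_XX,\qquad D_w\omega=-w_\omega(\lambda X+kN).
\end{gathered}
\end{equation}
Thus \eqref{eq identity umbilic} applies to $X_\pm$, with $a_\pm=(\lambda^2-1)\tanh y\,(\partial_y\mp\tan\beta\,U)$.

We use $X_\pm$ on $\Sigma_\pm=\Sigma\cap\{\pm u\ge0\}$. There $\langle X_\pm,D\rho\rangle>0$ and $\langle\nu,D\rho\rangle>0$, so that $z>-1$. With $z$ and $Q$ defined accordingly, put
$$\mathsf e=\lambda\Big(G(z)+z-\frac\pi2\Big)+Q\ge\kappa z^2,\qquad\E=\int_\Sigma\mathsf e.$$

\begin{lemma}\label{lem calibration}
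We have $M\ge\Psi(S)+\E-C\varepsilon$.
\end{lemma}
\begin{proof}
Let $\Pi=\{u=0\}$ and $\gamma=\Sigma\cap\Pi$. Let $\eta$ be the unit conormal of $\gamma$ pointing into $\Sigma_+$. Integrating \eqref{eq identity umbilic} gives
\begin{equation}\label{eq split}
M=\frac\pi2\lambda S+\E-\sum_\pm\int_{\Sigma_\pm}\langle a_\pm,\nu\rangle+\Phi,\qquad\Phi:=\int_\gamma\langle Y_+-Y_-,\eta\rangle.
\end{equation}
The field $\tanh y\,\partial_y$ has divergence $2$. The field $\tanh y\tan\beta\,U$ is divergence free and has nonnegative flux through $K\cap\Pi$. Hence, by Lemma \ref{lem slab}(b),
\begin{equation}\label{ineq acceleration}
-\sum_\pm\int_{\Sigma_\pm}\langle a_\pm,\nu\rangle\ge-2(\lambda^2-1)V=-\frac{2V}{\sinh^2R}\ge-C\varepsilon.
\end{equation}

To estimate $\Phi$, let $\nu_\gamma$ be the outer normal of the convex curve $\gamma$ in $\Pi$, and write
$$\nu=\cos\mu\,\nu_\gamma+\sin\mu\,U,\qquad\eta=\cos\mu\,U-\sin\mu\,\nu_\gamma,\qquad|\mu|<\pi/2.$$
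With $\sigma=\sin\beta\langle\partial_y,\nu_\gamma\rangle\ge0$ and $G_\pm=G(\sigma\cos\mu\pm\cos\beta\sin\mu)$, we find
$$\langle Y_+-Y_-,\eta\rangle=\cos\beta\cos\mu\,(G_++G_-)+\sigma\sin\mu\,(G_--G_+).$$
The last term is nonnegative because $G$ is decreasing. As $G(z)\ge\frac\pi2-z$, it follows that
\begin{equation}\label{ineq flux1}
\Phi\ge\pi\int_\gamma\cos\beta\cos\mu-2\int_\gamma\sigma\cos\beta.
\end{equation}
On $\gamma$ we have $\langle\partial_y,\nu_\gamma\rangle\,dl=\sinh y\,d\vartheta$, and $\tanh y$ is the Euclidean distance from the origin. Since $K\cap\Pi$ has Euclidean area at most $4\varepsilon$, \eqref{eq beta} yields
\begin{equation}\label{ineq flux2}
\int_\gamma\sigma\cos\beta\le\lambda\int_\gamma\tanh^2y\,d\vartheta\le8\lambda\varepsilon.
\end{equation}

We claim that, at the points of $\gamma$ with $y<d/2$,
\begin{equation}\label{ineq twist}
1-\cos\mu\le\zeta(y):=\min\Big\{1,\frac{C\varepsilon e^y}{\min\{1,\frac d2-y\}}\Big\}^2.
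\end{equation}
We may assume $\varepsilon\cosh y\le1/100$. Let the point be $x=(\tanh t,0,x_3)$, so that $|t|\le y$, and let $(n_1,n_2,n_3)$ be the Euclidean outer normal there. The two points of Lemma \ref{lem slab}(c) lie on the inner side of the tangent plane. This gives
$$c\,|n_2|\min\{1,\tfrac d2-|t|\}\sech t\le2\varepsilon|n_3|.$$
On the other hand,
$$\tan^2\mu=\frac{n_2^2}{n_1^2+n_3^2-(n_1x_1+n_3x_3)^2}.$$
Minimizing over $n_1$ shows that the denominator is at least $n_3^2(1-x_3^2\cosh^2t)\ge n_3^2/2$. Now \eqref{ineq twist} follows from $1-\cos\mu\le\min\{1,\tan^2\mu\}$.

By \eqref{eq beta}, we have $\cos\beta\le Ce^{-y}\min\{1,\sqrt{R-y}\}$. Therefore
$$\int_0^{d/2-1}\zeta\cos\beta\,dy\le C\int_0^\infty e^{-y}\min\{1,C\varepsilon e^y\}^2\,dy\le C\varepsilon.$$
On the remaining interval put $s=\frac d2-y$. Then $\zeta\le C\varepsilon e^{d/2}/s$ and also $\zeta\le C(\varepsilon e^{d/2}/s)^{1/2}$, so
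$$\int_{d/2-1}^{d/2}\zeta\cos\beta\,dy\le Ce^{-d/2}\int_0^1(\sqrt s+\sqrt\varepsilon)\,\zeta\,ds\le C\varepsilon.$$
The curve $\gamma$ consists of four arcs, each joining a point of the $x_3$-axis, where $y\le2\varepsilon$, to an endpoint of the diameter, where $y=R-3\varepsilon$. Moreover, the substitution \eqref{eq beta} gives
$$\int_0^R\cos\beta\,dy=\int_0^{\pi/2}\frac{\lambda\cos^2\beta}{\lambda^2-\sin^2\beta}\,d\beta=\frac\pi2\tanh\frac R2.$$
Using $dl\ge|dy|$ in \eqref{ineq flux1}, together with \eqref{ineq flux2} and \eqref{ineq twist}, we obtain $\Phi\ge2\pi^2\tanh\frac R2-C\varepsilon$. By \eqref{eq split} and \eqref{ineq acceleration},
$$M\ge\frac\pi2S\coth R+2\pi^2\tanh\frac R2+\E-C\varepsilon.$$
The first two terms on the right form the tangent line of the concave function $\Psi$ at $4\pi(\cosh R-1)$. Their sum is therefore at least $\Psi(S)$.
\end{proof}

It remains to show that thickness costs more than the error in Lemma \ref{lem calibration}. We work with $X=X_+$ in a sector that stays away from the endpoints of the diameter. Let
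$$v=u+\int_y^R\frac{\cos\beta(s)}{\lambda\sinh s}\,ds,\qquad\text{so that}\quad Xv=0,\quad Nv=-\frac1{\lambda\sinh y},$$
and let $W=\{y\ge1,\ 2\le v\le5\}$. For $y\ge1$ we have $0\le v-u\le\log\coth y<0.3$. Thus $3/2\le u\le5$ on $K\cap W$, and \eqref{ineq lens} gives $\sinh y\le2\sech u\cosh\frac d2\le0.9\sinh R$ there. Consequently $ce^{-y}\le\cos\beta\le Ce^{-y}$, and on $K\cap W$
\begin{equation}\label{ineq decay}
k+\alpha+|Ny|+|Nv|\le Ce^{-y},\qquad|Nk|+|N\alpha|+|NNy|+|NNv|\le Ce^{-2y}.
\end{equation}
Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. For a large parameter $y_0$, put
$$\bar w(y)=(1+e^{y-y_0})^{-3/2},\qquad w=\psi\bar w.$$

\begin{lemma}\label{lem thickness}
Let $\chi\ge0$ be a smooth function with compact support in $(2,5)$. For every sufficiently large $y_0$, and for $j$ large depending on $y_0$,
\begin{equation}\label{ineq thickness}
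\int_Kw(y)\chi(v)\,dV\le C\E+C\int_{K\cap W\cap\{v\in\supp\chi\}}e^{-2y}\bar w\,dV+C(y_0)\varepsilon^2.
\end{equation}
Here $C$ may depend on $\chi$, but not on $y_0$.
\end{lemma}
\begin{proof}
Write $\nu=pN+q\omega+zX$. By Lemma \ref{lem slab}(a) and convexity, $\Sigma\cap W\cap\{y\le y_0+3\}$ consists of graphs over the plane $\{x_3=0\}$, with heights and slopes at most $C(y_0)\varepsilon$. The fields $X$ and $N$ are tangent to this plane. Hence
\begin{equation}\label{ineq inner}
\int_{\Sigma\cap W\cap\{y\le y_0+3\}}(p^2+z^2)\le C(y_0)\varepsilon^2.
\end{equation}

\emph{Step 1.} Choose a smooth function $0\le\tilde\chi\le1$, compactly supported in $(2,5)$ and equal to $1$ on $\supp\chi$. Let $\tilde\theta=w(y)\tilde\chi(v)^2$. We claim that
\begin{equation}\label{ineq step1}
\int_\Sigma\tilde\theta\,\big(\II(N^\top,N^\top)+p^2\big)\le C\E+C(y_0)\varepsilon^2.
\end{equation}
Write $(z,q)=s(\cos\varphi,\sin\varphi)$ with $s^2=1-p^2$. Choose a smooth $2\pi$-periodic function $F$ with $F'\le1$ and $F(\varphi)=\varphi$ for $|\varphi|\le2\pi/3$. Define
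$$J=qX-z\omega,\qquad Y_0=F(\varphi)J.$$
Then $Y_0$ is a Lipschitz tangent field on $\Sigma\cap W$. The set $\{s=0\}$ has measure zero. Indeed, almost everywhere on it $\II$ agrees with $\pm DN$ on $N^\perp$, which is indefinite by \eqref{eq frame}. Off this set, \eqref{eq frame} gives
$$\dv_\Sigma J=\lambda q,\qquad d\varphi(J)=\lambda z+\frac{p\,(kz^2-\alpha q^2)}{s^2}-\frac{\II(J,J)}{s^2}.$$
The vectors $J/s$ and $N^\top/s$ form an orthonormal basis of $T\Sigma$. As $F'\le1$ and $\II\ge0$, we obtain
\begin{equation}\label{ineq Y0}
\dv_\Sigma Y_0\ge\lambda(Fq+F'z)+F'\,\frac{p\,(kz^2-\alpha q^2)}{s^2}-H+\II(N^\top,N^\top).
\end{equation}

Put $B=\frac\pi2(1-|q|)$ and $E=|z|(|z|+|p|)$, and note that $\frac\pi4(p^2+z^2)\le B\le\frac\pi2(p^2+z^2)$. We have
\begin{gather*}
Fq=\frac\pi2|q|-z+O(E),\qquad F'z=z+O(E),\\
F'\,\frac{p\,(kz^2-\alpha q^2)}{s^2}=-\alpha p+O\big((k+\alpha)B\big).
\end{gather*}
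When $p^2+z^2\le1/4$, these follow from $F=\varphi$, $F'=1$ and $|\varphi|=\frac\pi2-\arctan(z/|q|)$. Otherwise $E\ge|z|/2$ and $B\ge c$, and they are immediate.

For $Y=G(z)X^\top$, \eqref{eq identity umbilic} reads $\dv_\Sigma Y=\frac\pi2\lambda+\mathsf e-\alpha p-H$. Also
$$\langle Y,X\rangle=(1-z^2)G=\frac\pi2-z+O(z^2),\qquad\langle Y,N\rangle=-Gzp=O(E).$$
Subtracting, we get
\begin{gather*}
\dv_\Sigma(Y_0-Y)\ge\II(N^\top,N^\top)-\lambda B-\mathsf e-CE-C(k+\alpha)B,\\
\langle Y_0-Y,X\rangle=-B+O(E),\qquad\langle Y_0-Y,N\rangle=O(E).
\end{gather*}
Since $\omega\tilde\theta=0$, integrating the divergence of $\tilde\theta(Y_0-Y)$ over $\Sigma$ yields
$$\int_\Sigma\tilde\theta\,\II(N^\top,N^\top)+\int_\Sigma\big(-X\tilde\theta-\lambda\tilde\theta-C(k+\alpha)\tilde\theta\big)B\le\E+C\int_\Sigma(\tilde\theta+|D\tilde\theta|)E.$$
The terms containing $B$ or $E$ are controlled on $\{y\le y_0+3\}$ by \eqref{ineq inner}. For $y\ge y_0+3$, we have $-w'/w\ge1.4$, $Xy=\sin\beta\ge\tanh y$ and $Xv=0$. Moreover $\lambda\to1$. By \eqref{ineq decay}, the coefficient of $B$ in this region is at least $\tilde\theta/4$ when $y_0$ and $j$ are large. In the same region,
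$$C(\tilde\theta+|D\tilde\theta|)E\le Cw\tilde\chi\,|z|(|z|+|p|)\le\tfrac1{10}\tilde\theta p^2+Cz^2.$$
Since $B\ge\frac\pi4p^2$ and $\kappa z^2\le\mathsf e$, this proves \eqref{ineq step1}.

\emph{Step 2.} Let $\theta=w(y)\chi(v)$. By \eqref{eq frame},
$$\dv_\Sigma(pN^\top)=\II(N^\top,N^\top)-p^2H-\lambda z(1-2p^2)+kp(1-2q^2)-\alpha p(1-2z^2).$$
We have $1-2q^2=-1+2(p^2+z^2)$ and $\langle pN^\top,D\theta\rangle=p\,N\theta+O(|D\theta|p^2)$. Integrate the divergence of $\theta pN^\top$, and use $H\ge0$. With $Z=\lambda\theta X+\big((k+\alpha)\theta-N\theta\big)N$, the result is
$$\int_\Sigma\langle Z,\nu\rangle\le\int_\Sigma\theta\,\II(N^\top,N^\top)+C\int_\Sigma(\theta+|D\theta|)(p^2+z^2)\le C\E+C(y_0)\varepsilon^2.$$
The last inequality follows from \eqref{ineq inner} and \eqref{ineq step1}, because $\theta\le C\tilde\theta$ everywhere and $|D\theta|\le C\tilde\theta$ for $y\ge2$.

The left side equals $\int_K\dv Z$. Now $\dv X=2\lambda$, $\dv N=k-\alpha$ and $X\theta\ge-\frac32\theta$. Thus \eqref{ineq decay} gives
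$$\dv Z\ge\lambda(2\lambda\theta+X\theta)-Ce^{-2y}\bar w\ge\tfrac12\theta-Ce^{-2y}\bar w$$
on the support of $\theta$ in $K$. This proves \eqref{ineq thickness}.
\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $K_j$ satisfy \eqref{ineq contrary}. Choose cutoff functions $\chi_1,\chi_2$ as in Lemma \ref{lem thickness}, with $\chi_2=1$ on $[3,4]$ and $\chi_1=1$ on $\supp\chi_2$.

First apply \eqref{ineq thickness} to $\chi_1$, with one fixed admissible value of $y_0$. On $K\cap W$ we have $\rho\le y+5$, so Lemma \ref{lem slab}(b) gives $\int_{K\cap W}e^{-7y/2}\,dV\le C\varepsilon$. Hence
$$\int_{K\cap\{y\ge2\}}e^{-3y/2}\chi_1(v)\,dV\le C(\E+\varepsilon).$$
This estimate, and Lemma \ref{lem slab}(b) for $1\le y\le2$, bound the error integral in \eqref{ineq thickness} for $\chi_2$, uniformly in $y_0$. As $w\ge2^{-3/2}$ on $[2,y_0]$, we conclude that
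\begin{equation}\label{ineq volume upper}
\big|K\cap\{2\le y\le y_0,\ 3\le v\le4\}\big|\le C(\E+\varepsilon)+C(y_0)\varepsilon^2,
\end{equation}
with $C$ independent of $y_0$.

The length of the vertical chord of $K$ over $x'=(x_1,x_2)$ is a concave function on $\Omega$. By Lemma \ref{lem slab}(a), on any fixed compact subset of the unit disc it is eventually at least $\frac\varepsilon6(1-|x'|)$. On the half plane $\{x_3=0,\ x_1>0\}$ we have $(1-|x'|^2)^{-1}dx'=\sech u\,dy\,du$. For large $j$, the left side of \eqref{ineq volume upper} is therefore at least
$$\frac\varepsilon{12}\int_{3}^{y_0-1}\int_{3.1}^{3.6}\sech u\,du\,dy=c\,(y_0-4)\,\varepsilon.$$
Letting $j\to\infty$ and then $y_0\to\infty$, we see that $\E/\varepsilon\to\infty$. Lemmas \ref{lem calibration} and \ref{lem slab}(b) now give
$$M\ge\Psi(S)+e^{-d}V$$
for large $j$, contrary to \eqref{ineq contrary}.

Hence there are $S_0,c_0>0$ such that \eqref{ineq main} holds for all smooth strictly convex bodies with $S\ge S_0-1$. The general case follows by approximation.
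\end{proof}

\section{Equality case}\label{sec equality}
Totally geodesic discs realize every value of $S$ and satisfy $M=\Psi(S)$. So, for $S\ge S_0$, the least total mean curvature of a convex surface of area $S$ is exactly $\Psi(S)$. Smooth convex surfaces come arbitrarily close to this value, but by \eqref{ineq main} none of them attains it.

\begin{proof}[Proof of Theorem \ref{thm equality}]
Suppose that $S\ge S_0$ and $M=\Psi(S)$. By \eqref{ineq main}, $V=0$, so $K$ lies in a plane. Let $A$ be its area and $L$ its perimeter. Then $S=2A$ and $M=\pi L$, and the equation $M=\Psi(S)$ becomes
$$L^2=4\pi A+A^2.$$
This is the equality case of the isoperimetric inequality in the hyperbolic plane, which is attained only by round discs (see \cite{Osserman}). The converse was noted above.
\end{proof}

\end{document}
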